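\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conv}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\SU}{\mathcal S}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}\Large
MODULAR INVARIANTS\\[2pt] OF TENSOR PRODUCTS OF $\su(2)$ THEORIES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
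\end{center}

\begin{abstract}
We study the modular invariants of a tensor product of arbitrarily many
$\su(2)$ WZW theories, of either chirality, and a lattice theory. Only
invariance, integrality, positivity and uniqueness of the vacuum are assumed.
If no level is $2$, $4$, $6$ or $10$, we determine all modular invariants and
show that every one of them is physical. If the levels $8$, $16$ and $28$ are
absent as well, every modular invariant is a permutation of the factors composed
with a simple current invariant. For unrestricted levels we reduce the
classification to products of weakly integral theories and factors of level $6$.
The main tool is the group generated by the $S$-matrix and the signs of the Galois
conjugates of the quantum dimensions. When this group is infinite on the vacuum
of a factor, its Lie algebra forces a coupling that involves at most one other
factor. Applications include products of minimal models and Gepner models.
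\end{abstract}

\section{Introduction}

The torus partition function of a rational conformal field theory is described
by a matrix $Z$ of non-negative integers that commutes with the modular
transformations of the characters and satisfies $Z_{00}=1$. A matrix with these
properties is called a modular invariant. It is called physical if it comes from
a full conformal field theory, that is, from a module category over the modular
category $\C$ of the chiral theory \cite{FRS,KR}. Unphysical modular invariants
exist, see for instance \cite{Da}. One would therefore like to know all modular
invariants of a given chiral theory, and to know which of them are physical.

Barmeier, Fuchs, Runkel and Schweigert \cite{BFRS} proved that the invariants
which permute the factors of a tensor power $\C^{\boxtimes N}$ are physical.
Here we take up the converse question: what other modular invariants does a tensor
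product have?

The basic case is that of $\su(2)$ theories, from which the minimal models and
the Gepner models are built. For one factor the answer is the A-D-E list
\cite{CIZ}. Products were studied in \cite{CL,St}, and systematically by Gannon
\cite{Ga2}. He settled the case of two factors, and the case in which the shifted
levels $k_i+2$ have pairwise greatest common divisors at most $3$. He also found all
automorphism invariants and, away from five levels, all invariants in which the vacuum
couples only to simple currents. What remained for the general classification was
to control the other couplings of the vacuum. The usual tool for this is the Galois
parity rule \cite{Ga1,RTW,CG}. It loses its force when levels are repeated, because
the signs of different factors cancel.

We solve this problem for any number of factors, apart from a residual part
coming from four small levels. Theorem \ref{thm:main} shows that, for arbitrary
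levels, a modular invariant can be simplified step by step using five explicit
kinds of commutative algebra. Each of these algebras involves at most two factors.
The process stops only when all that is left is a weakly integral category and
factors of level $6$. There are two main consequences
(Corollaries \ref{cor:phys} and \ref{cor:perm}):
\begin{itemize}
\item If no level lies in $\{2,4,6,10\}$, then all modular invariants are
obtained from these algebras and a lattice gluing. In particular, all of them are physical.
\item If no level lies in $\{2,4,6,8,10,16,28\}$, then every modular invariant is a
permutation invariant composed with a simple current invariant.
\end{itemize}
Both results allow an arbitrary lattice factor and have heterotic versions.
We do not classify the invariants of the residual part.

For \emph{physical} invariants, a reduction to two factors is to be expected from
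the description of \'etale algebras in Deligne products by Davydov, Nikshych and
Ostrik \cite{DNO}; see also \cite{BD} for powers of the Fibonacci category. Those
arguments use the multiplication of the algebra, which a matrix of integers does not
provide. We replace it by a continuous symmetry. The parity rule says that $Z$ is fixed by
certain diagonal sign matrices. Together with $S$ these generate a group which, unlike
the image of the modular group, is usually infinite. Its Lie algebra acts on a tensor
product one factor at a time, and the resulting linear identity forces a coupling
among at most two factors. This part of the argument applies to general modular
categories, see Proposition \ref{prop:ward} and Theorem \ref{thm:simple}.

\medskip

Section \ref{sec:vec} collects consequences of positivity, and
section \ref{sec:par} introduces the parity group. In section \ref{sec:su2} we
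examine this group for $\su(2)$. Section \ref{sec:alg} lists the five kinds of
algebra and states the main theorem, whose proof is completed in
section \ref{sec:two}. The applications are in section \ref{sec:app}.


\section{Modular vectors}\label{sec:vec}

\begin{conv}
Modular categories are semisimple, are defined over $\mathbb C$, and have positive
dimensions $d_a$.
\end{conv}

Let $\M$ be a modular category. Its simple objects label an orthonormal basis
$e_a$ of a space $V=V(\M)$, and $0$ denotes the tensor unit. We write $S$ for the
unitary $S$-matrix, with $S_{0a}>0$, and $t$ for the diagonal matrix of twists
$\theta_a$. The characters of the fusion ring are
$\chi_\lambda(a)=S_{a\lambda}/S_{0\lambda}$. The category with reversed braiding
is $\ov\M$.

\begin{definition}
A \emph{modular vector} of $\M$ is a vector $Z\in V$ with non-negative integer
coefficients such that $Z_0=1$ and $SZ=Z=tZ$. It is \emph{physical} if it is the class
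of a Lagrangian algebra in $\M$.
\end{definition}

The modular invariants of $\C$ are the modular vectors of $\C\boxtimes\ov\C$.
Lagrangian algebras in this category correspond to indecomposable module
categories over $\C$ \cite{KR,DMNO}, so the two meanings of `physical' agree.
Heterotic invariants are the modular vectors of $\C\boxtimes\ov{\C'}$.

Let $A$ be a connected \'etale algebra in $\M$. Its local modules form a modular
category $\M_A^0$, and the \emph{branching map} $b\colon V(\M_A^0)\to V(\M)$,
which forgets the action, intertwines $S$ and $t$ \cite{KO}. A connected \'etale
algebra in $\M_A^0$ is the same as a connected \'etale algebra in $\M$ that contains $A$,
and this correspondence preserves the category of local modules \cite{DMNO}.
We say that $Z$ \emph{descends along} $A$ if $Z=b(Z')$ for a modular vector $Z'$.
If $b$ is injective, it suffices for this that $Z'$ has non-negative integer
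coefficients. If $Z'$ is physical, then so is $Z$.

Fix a modular vector $Z$, and extend $a\mapsto Z_a$ to a linear form $Z(\cdot)$ on the
fusion ring. The equation $SZ=Z$ says that
\begin{equation}\label{eq:prob}
 Z(x)=\sum_\lambda p(\lambda)\,\chi_\lambda(x),\qquad
 p(\lambda):=Z_\lambda S_{0\lambda}.
\end{equation}
In particular $p$ is a probability measure, and $\langle x,y\rangle:=Z(xy^*)$ is a
positive semidefinite integral form. We write
\[
 x\equiv y\quad:\Longleftrightarrow\quad \|x-y\|=0
 \quad\Longleftrightarrow\quad
 \chi_\lambda(x)=\chi_\lambda(y)\ \text{ whenever } Z_\lambda\neq0 .
\]
If $\M=\M'\boxtimes\M''$, write $Z=\sum_x Z^x\otimes e_x$ with $Z^x\in V(\M')$.
We call the $Z^x$ the \emph{slices} of $Z$ in $\M'$, and $Z^0$ the \emph{vacuum slice}.

\begin{lemma}\label{lem:basic}
{\rm(i)} If $x\equiv y$, then $x$ and $y$ have the same dimension, $Z(x)=Z(y)$, and
$xz\equiv yz$ for all $z$. If $a,b$ are simple objects of norm $1$ with
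$\langle a,b\rangle\ne0$, then $a\equiv b$. In particular, for an invertible object
$g$ either $Z_g=0$, or $Z_g=1$ and $g\equiv1$.
\\[2pt]
{\rm(ii)} The span of the slices in $\M'$ is stable under $S$ and $t$.
The vector $S^{-1}Z^0$ has non-negative coefficients. If its coefficient at $y$
vanishes, then every slice vanishes at $y$.
\\[2pt]
{\rm(iii)} For any invertible object $g$ of $\M$ one has
$\sum_y d_y\,Z(yg)\le\sum_y d_y\,Z(y)$, where $y$ runs over the simple objects of $\M'$.
\\[2pt]
{\rm(iv)} If $Z_\lambda\ne0$, then $d_\lambda$ is totally positive.
\end{lemma}

\begin{proof}
(i) The first statements hold because $\chi_0$ is the dimension and $Z_0\neq0$. A non-zero
$\langle a,b\rangle$ is at least $1$, so the Cauchy--Schwarz inequality is an equality.

(ii) Stability follows from the invariance of $Z$. By \eqref{eq:prob}, the
marginal of $p$ on $\M'$ is $y\mapsto S_{0y}(S^{-1}Z^0)_y$.

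(iii) All characters are non-negative on $\sum_y d_y\,y$, and $|\chi_\lambda(g)|=1$.

(iv) This is the parity rule. A Galois automorphism $\sigma$ acts by
$\sigma(S_{ab})=\epsilon_\sigma(a)S_{\hat\sigma a,b}$, with signs $\epsilon_\sigma$ and a
permutation $\hat\sigma$ \cite{CG}. Applying $\sigma$ to $SZ=Z$ gives
$Z_a=\epsilon_\sigma(a)Z_{\hat\sigma a}$. Hence $\epsilon_\sigma=1$ on the support
of $Z$, and there $\sigma(d_\lambda)=S_{\hat\sigma\lambda,0}/S_{\hat\sigma0,0}>0$.
\end{proof}

We also recall the familiar pointed case.

\begin{lemma}\label{lem:pointed}
The modular vectors of a pointed modular category are the indicator functions of
its Lagrangian subgroups. All of them are physical.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i), $Z$ is the indicator function of a subgroup $L$. The twist is
trivial on $L$, and $|L|\,S_{00}=1$ because $p$ has mass $1$. So $L$ is Lagrangian.
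Conversely, every Lagrangian subgroup carries a Lagrangian algebra.
\end{proof}


\section{The parity group}\label{sec:par}

For a Galois automorphism $\sigma$, let $s_\sigma$ be the diagonal matrix with entries
$\operatorname{sign}\sigma(d_a)$.

\begin{definition}
The \emph{parity group} $\Gamma(\C)\subset U(V(\C))$ of a modular category $\C$ is the
group generated by $S$ and all $s_\sigma$.
\end{definition}

By Lemma \ref{lem:basic}(iv), the parity group fixes every modular vector. For a
Deligne product, each generator is the tensor product of the corresponding generators
of the factors. So a product of categories with finite parity group again has a finite
parity group.

For an invertible object $g$ put $N_ge_a=e_{ga}$ and $Q_ge_a=\chi_a(g)e_a$. These
operators generate a finite group. They commute with all $s_\sigma$, and conjugation by
$S$ exchanges the set of the $N_g$ with the set of the $Q_g$.

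\begin{lemma}\label{lem:wi}
A weakly integral modular category has a finite parity group.
\end{lemma}

\begin{proof}
All $d_a^2$ are integers \cite{ENO}. Hence $a\mapsto\sigma(d_a)=\pm d_a$ is a character
$\chi_g$ with $S_{0g}=S_{00}$. Thus $g$ is invertible and $s_\sigma=Q_g$. The claim
follows because $S^4=1$ and $S$ normalises the finite group just described.
\end{proof}

Suppose now that the invertible objects of $\C$ centralise each other, and let $G(\C)$ be
the group they form. A \emph{colour} of $\C$ is a $G(\C)$-orbit of simple objects
that centralise $G(\C)$. The orbit $G(\C)$ itself is the \emph{trivial} colour.
The normalised orbit sums $w_a$ form an orthonormal basis of the space $V^+$ of vectors fixed by
all $N_g$ and $Q_g$. This space is stable under $\Gamma(\C)$. Let $w$ be the vector
of the trivial colour, so that
\[
 (w,Sw)=|G(\C)|\,S_{00}\ne0,\qquad s_\sigma w=w .
\]
We say that $\C$ has \emph{infinite vacuum orbit} if $\Gamma(\C)\,w$ is infinite.

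There is an arithmetic test for this. Let $W$ be the span of the orbit, and let $P$ be the
projection onto the span of the $e_a$ with $d_a$ totally positive. Then $P$ is the average over
the $2$-group generated by the $s_\sigma$. If the orbit is finite, then $\Gamma(\C)$ acts
on $W$ through a finite group, and therefore
\begin{equation}\label{eq:test}
 \tr_W(PS)\ \text{ is integral at all odd primes.}
\end{equation}

Consider $\M=\C_1\boxtimes\dots\boxtimes\C_n\boxtimes\R$, where the $\C_i$ are as above and
$\Gamma(\R)$ is finite. Put $G=\prod_iG(\C_i)$, and write $a_i$ for the object $a$
of $\C_i$ regarded as an object of $\M$. Given a modular vector $Z$, call the factor $i$
\emph{extended} if $Z(a_ig)\neq0$ for some non-trivial colour $a$ and some $g\in G$. Call
non-trivial colours $a,b$ of two different factors $i,j$ \emph{coupled} if
$Z(a_ib_jg)\ne0$ for some $g\in G$. In that case we also say that $i$ and $j$ are coupled.

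\begin{proposition}\label{prop:ward}
A factor with infinite vacuum orbit is extended or is coupled to another factor.
\end{proposition}

\begin{proof}
Let $K\subset\prod_jU(V(\C_j))\times U(V(\R))$ be the closure of the group generated by the
tuple of $S$-matrices and the tuples of the $s_\sigma$. This compact Lie group acts on
$V(\M)$ and fixes $Z$. An element $\xi$ of its Lie algebra acts as $\sum_j\xi_j$. Here
$\xi_j$ is a skew-Hermitian operator on the $j$th factor that preserves $V^+(\C_j)$. There is
no term for $\R$, because $\Gamma(\R)$ is finite.

Assume that the factor $i$ is neither extended nor coupled. Let
$u=w\otimes\dots\otimes w\otimes e_0$. For a non-trivial colour $a$ of $\C_i$,
let $u_a$ be obtained from $u$ by putting $w_a$ in place $i$. Since $\xi Z=0$, we have
$(Z,\xi u_a)=0$. Expand $\xi u_a$ in colours. Apart from $(w,\xi_iw_a)\,u$, every term has a
non-trivial colour in place $i$ and in at most one other place. All these terms are
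orthogonal to $Z$, whereas $(Z,u)>0$. Hence $(w,\xi_iw_a)=0$ for all $a$ and $\xi$.
So the identity component $K^0$ acts on $w\in V(\C_i)$ by a character $\psi$.

For a generator $\gamma$, the vector $\gamma w$ is an eigenvector of $K^0$ for a conjugate of $\psi$.
It is not orthogonal to $w$, so this conjugate equals $\psi$. Therefore $\psi$ is invariant
under conjugation, and $K^0$ acts on all of $W$ by the scalar $\psi$. The generators have
order dividing $4$, so $\det_W$ takes only finitely many values on $K$. This forces
$\psi=1$. As $K/K^0$ is finite, the vacuum orbit of $\C_i$ is finite.
\end{proof}

In the absence of invertible objects this already leads to a classification.

\begin{theorem}\label{thm:simple}
Suppose that $\Gamma(\R)$ is finite and that, for each $i$,
\begin{itemize}
\item $\C_i$ has no non-trivial proper fusion subcategory;
\item the unit is the only simple object of $\C_i$ of totally positive dimension;
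\item the norm of $\Dim(\C_i)$ has an odd prime divisor.
\end{itemize}
Let $Z$ be a modular vector of $\C_1\boxtimes\dots\boxtimes\C_n\boxtimes\R$. Then the
factors $\C_i$ can be grouped into pairs $\{i,j\}$, each with a fusion ring isomorphism $\pi$
satisfying $\theta_{\pi a}=\theta_a^{-1}$, such that $Z$ is the tensor product of
the vectors $\sum_ae_a\otimes e_{\pi a}$ and a modular vector of $\R$.
\end{theorem}

\begin{proof}
The group $G$ is trivial, and no factor is extended, by Lemma \ref{lem:basic}(iv).
So the simple objects of each factor are orthonormal for $\langle\,,\rangle$. Since
$\tr_W(PS)=\Dim(\C_i)^{-1/2}$, the vacuum orbits are infinite by \eqref{eq:test}.
Thus a given factor $i$ is coupled to some $j$, and $a_i\equiv b_j^*$ for some $a,b\neq0$.

If $a_i\equiv b_j^*$ and $a'_i\equiv b_j'^*$, then each constituent of $a_ia'_i$ has non-zero
inner product with a constituent of $b_j^*b_j'^*$, and so is equivalent to it under $\equiv$.
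By the first hypothesis, applied to $\C_i$ and to $\C_j$, the rule $a_i\equiv(\pi a)_j^*$
therefore defines an isomorphism of fusion rings. Since $Z(a_i(\pi a)_j)=1$, it inverts the twists.
The formula for $S$ in terms of fusion rules, dimensions and twists then gives
$S_{\pi a,\pi b}=\ov{S_{ab}}$.

On the support of $Z$ we get
$\chi_{\lambda_i}(a)=\ov{\chi_{\lambda_j}(\pi a)}=\chi_{\pi^{-1}\lambda_j}(a)$ for all $a$, so
$\lambda_j=\pi\lambda_i$. For a simple object $x$ of the remaining factors this implies
$Z(a_i(\pi a)_jx)=Z(a_ia_i^*x)=Z(x)$. Hence the pair splits off, and we conclude by induction.
\end{proof}


\section{The parity groups of $\su(2)$}\label{sec:su2}

Let $\SU_k$ be the modular category of $\su(2)$ at level $k$, and call $\kappa=k+2$ its
\emph{height}. The simple objects $[a]$ have labels $a=1,\dots,\kappa-1$, and
$[1]$ is the unit. They are self-dual, and
\[
 S_{ab}=\sqrt{\tfrac2\kappa}\,\sin\tfrac{\pi ab}{\kappa},\qquad
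 \theta_a=e^{2\pi i(a^2-1)/4\kappa},\qquad
 [a]^2=[1]+[3]+\dots+[2\min(a,\kappa-a)-1].
\]
The simple current $J=[\kappa-1]$ sends the label $a$ to $Ja=\kappa-a$. It centralises exactly
the odd labels.

For even $\kappa$ put $\B_\kappa=\SU_k$. For odd $\kappa$ let $\B_\kappa$ be the subcategory
spanned by the odd labels. It is modular, and $\SU_k$ is the product of $\B_\kappa$ and a pointed category.
A \emph{block} is a category $\B_\kappa$ or $\ov\B_\kappa$ with $\kappa\ge5$ and
$\kappa\ne6,8$. The colours of a block are its odd labels, taken modulo $J$ if $\kappa$ is even.

The next statement is known from the A-D-E classification \cite{CIZ,Ga2}. We include a
short proof.

\begin{lemma}\label{lem:tp}
If $1<a<\kappa-1$ and $d_a$ is totally positive, then $(\kappa;a)$ is one of
$(6;3)$, $(10;3\text{ or }7)$, $(12;5\text{ or }7)$, $(30;11\text{ or }19)$.
\end{lemma}

\begin{proof}
Put $\alpha=\pi(a+1)/2\kappa$ and $\beta=\pi/2-\pi(a-1)/2\kappa$. Both angles are acute, and
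$\alpha+\beta=\pi/2+\pi/\kappa$. The matrix
\[
 \begin{pmatrix}2&0&-2\cos\alpha\\0&2&-2\cos\beta\\-2\cos\alpha&-2\cos\beta&2\end{pmatrix}
\]
has algebraic integer entries and determinant $8d_a\sin^2(\pi/\kappa)$. So all its conjugates
are positive definite, and it is the Gram matrix of roots generating a finite reflection group.
This group is irreducible of rank $3$, hence of type $A_3$, $B_3$ or $H_3$.
Thus $\alpha/\pi$ and $\beta/\pi$ both lie in $\{\frac13,\frac14\}$ or both lie in
$\{\frac13,\frac15,\frac25\}$. The equation for $\alpha+\beta$ leaves the listed cases.
\end{proof}

\begin{proposition}\label{prop:inf}
Every block has infinite vacuum orbit. The categories $\SU_1$, $\SU_2$, $\SU_4$ and $\SU_6$ have
finite parity groups.
\end{proposition}

\begin{proof}
Let $x=(w,Sw)$ and $\zeta=e^{2\pi i/\kappa}$. Then $x^2=|1-\zeta|^2/\kappa$ for odd $\kappa$, and
$x^2=2|1-\zeta|^2/\kappa$ for even $\kappa$.

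Suppose that $\kappa\geq5$ has an odd prime divisor. Then $x$ is not integral at this prime.
By Lemma \ref{lem:tp}, $PW$ is spanned by $w$, or by $w$ and $w_a$ with
$(\kappa,a)=(10,3)$, $(12,5)$ or $(30,11)$. In these three cases $(w_a,Sw_a)=x$. So
$\tr_W(PS)$ equals $x$ or $2x$, and the orbit is infinite by \eqref{eq:test}.

Now let $\kappa\ge16$ be a power of $2$. We claim that the $s_\sigma$ and $-1$ generate all
diagonal sign matrices on $V^+$. This is Weber's theorem on the signs of cyclotomic units,
and it can be seen as follows. The group $U=(\mathbb Z/2\kappa)^\times/\langle\kappa-1\rangle$
is cyclic of order $2q$, where $q=\kappa/4$. The colours are the elements of $U/\{\pm1\}$, and
$f(a)=\operatorname{sign}\sin(\pi a/\kappa)$ is an odd function on $U$. Write sign
functions additively. They form a free module of rank one over $\mathbb F_2[y]/(y^{2q})$, where
$1+y$ is translation by a generator. Oddness says that $y^qf$ is the non-zero constant.
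So $yf$ generates the kernel of $y^q$, which consists of all even functions.
Thus the functions $a\mapsto f(\ell a)f(a)$ generate all sign functions on colours.
For $0<a<\kappa$ they agree, up to an overall sign, with the diagonals of the $s_\sigma$.
This proves the claim.

Let $r$ be the reflection of $V^+$ in the vector $w$. By the claim, $rSrS^{-1}$ is the restriction of an
element of the parity group. On the plane spanned by $w$ and $Sw$ it has trace $4x^2-2$.
The number $4x^2=8|1-\zeta|^2/\kappa$ is not an algebraic integer, so the orbit is again infinite.

The categories $\SU_1,\SU_2,\SU_4$ are weakly integral, so Lemma \ref{lem:wi} applies. For $\SU_6$,
the space $V$ is the sum of the line through $e_2-e_6$ and the three planes
\[
 \langle e_1+e_7,\,e_3+e_5\rangle,\qquad\langle e_1-e_7,\,e_3-e_5\rangle,\qquad
 \langle e_2+e_6,\,e_4\rangle .
\]
Normalise these bases. The $s_\sigma$ are diagonal in them. The matrix $S$ acts by a sign on the line,
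preserves the first plane and exchanges the other two. Its blocks are orthogonal matrices whose
angles are multiples of $\pi/8$. Such block-monomial matrices form a finite group.
\end{proof}


\section{Five kinds of algebra}\label{sec:alg}

The following connected \'etale algebras, and their analogues for the reversed braidings,
will be called \emph{elementary}. Their ingredients are standard \cite{KO,DMNO}. We write
$\F=\B_5$ for the Fibonacci category, with simple objects $0$ and $\tau$.

\medskip\noindent
{\bf(A)} The algebra $A=\bigoplus_{a\text{ odd}}[a]\boxtimes[a]$ in $\B_\kappa\boxtimes\ov\B_\kappa$.

Regard $A$ as an algebra in $\SU_k\boxtimes\ov\SU_k$. Then its category $\D_k$ of local modules
has global dimension $4$. The two graded halves of the canonical Lagrangian algebra are invertible
local modules, and so are their products with $1\boxtimes J$. Hence $\D_k$ is pointed, and the
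branching map sends its simple objects to
\begin{equation}\label{eq:z}
 z_{\varepsilon\eta}=\sum_{a\,\equiv\,\varepsilon\ (\mathrm{mod}\ 2)}e_a\otimes e_{J^\eta a},
 \qquad\varepsilon\in\{1,2\},\quad\eta\in\mathbb Z/2 .
\end{equation}
For odd $\kappa$ the algebra $A$ is Lagrangian in $\B_\kappa\boxtimes\ov\B_\kappa$.

\medskip\noindent
{\bf(E$_6$)} The algebra $[1]\oplus[7]$ in $\B_{12}$. Its local modules form a category of Ising
type, which is weakly integral. They branch to $e_1+e_7$, $e_4+e_8$ and $e_5+e_{11}$.

\medskip\noindent
{\bf(E$_7$)} The Lagrangian algebra in $\B_{18}\boxtimes\ov\B_{18}$ whose class is the
$E_7$ invariant.

\medskip\noindent
{\bf(E$_8$)} The algebra $[1]\oplus[11]\oplus[19]\oplus[29]$ in $\B_{30}$. Its local modules form the
category $\F$, and $\tau$ branches to $e_7+e_{13}+e_{17}+e_{23}$.

\medskip\noindent
{\bf(F)} The local modules of $[1]\oplus[9]$ in $\B_{10}$ form the category
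$\ov\F\boxtimes\ov\F$, with branching
\begin{equation}\label{eq:sym}
 (0,0)\mapsto e_1+e_9,\qquad(0,\tau),\,(\tau,0)\mapsto e_5,\qquad(\tau,\tau)\mapsto e_3+e_7 .
\end{equation}
Start from $\B_5\boxtimes\B_{10}$ or $\ov\B_{10}\boxtimes\B_{10}$. First make this extension in each
factor of height $10$. Then extend by the canonical Lagrangian algebra of one pair
$\F\boxtimes\ov\F$. The local modules of the resulting algebra form $\ov\F$ or
$\F\boxtimes\ov\F$, respectively.

\medskip

In all five cases the branching map is injective. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\M$ be a product of $n\ge1$ blocks and a modular category $\R$ with finite parity
group. Then every modular vector of $\M$ descends along an elementary algebra.

Consequently, let $\M$ be any finite product of categories $\SU_k$, $\ov\SU_k$ and a weakly
integral modular category. Then every modular vector of $\M$ descends, along a finite sequence
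of elementary algebras, to a product of a weakly integral category and copies of
$\SU_6$ and $\ov\SU_6$.
\end{theorem}

The second statement follows from the first. Collect the weakly integral factor, the factors of level
$1,2,4,6$, and the pointed parts of the other odd levels into $\R$. By
Lemma \ref{lem:wi} and Proposition \ref{prop:inf}, $\Gamma(\R)$ is finite. Each descent adds at most a
weakly integral factor to $\R$ and lowers the sum of the heights of the blocks.

For the rest of this section and the next, fix $\M$ as in the first statement and a modular vector $Z$.
The group $G$ is generated by the currents $J_i$ of the blocks of even height. Its elements square
to the unit and have twist $\pm1$.

\begin{lemma}\label{lem:ext}
If a block is extended, then $Z$ descends along an algebra of type {\rm(E$_6$)} or {\rm(E$_8$)}.
\end{lemma}

\begin{proof}
Let $Z([a]_ig)\neq0$ with $a$ a non-trivial colour. By Lemmas \ref{lem:basic}(iv) and \ref{lem:tp},
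the height is $10$, $12$ or $30$, and $d_a>2$. By Lemma \ref{lem:basic}(iii), the vacuum
slice $B$ in this block then contains a non-invertible object. The labels in $B$ have
totally positive dimension and trivial twist. This excludes $\kappa=10$.
Recall also that $SB\ge0$.

For $\kappa=12$ we get $B=e_1+xe_7$ with $x\geq1$, and $(SB)_3\ge0$ gives $x=1$. For $\kappa=30$
we get $B=e_1+xe_{11}+ye_{19}+ze_{29}$ with $z\le1$ and $x+y\geq1$. The inequalities
$(SB)_2\geq0$ and $(SB)_4\ge0$ read
\[
 (1-z)\sin\tfrac{2\pi}{30}+(x-y)\sin\tfrac{8\pi}{30}\ge0,\qquad
 (1-z)\sin\tfrac{4\pi}{30}-(x-y)\sin\tfrac{14\pi}{30}\ge0,
\]
so $x=y$. Then $(SB)_3\ge0$ gives $x+y\le1+z$. Hence $x=y=z=1$, and $J_i\equiv1$.

In both cases $B$ is the class of the elementary algebra, and $SB$ is a combination of the branched
modules. By Lemma \ref{lem:basic}(ii), the span of the slices is supported on the labels
occurring in these modules. Different modules have different twists. So this span is generated by
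vectors $v$ supported on the labels of a single module, and these satisfy $(Sv)_2=(Sv)_3=0$.
For $\kappa=12$ we have $S_{3,1}=-S_{3,7}$, $S_{3,5}=-S_{3,11}$ and $S_{2,4}=-S_{2,8}$.
For $\kappa=30$ the vector $v$ is $J$-invariant, $S_{3,1}=-S_{3,11}$ and $S_{3,7}=-S_{3,13}$.
None of these entries vanishes. Hence $v$ is a multiple of the class of the module.
So $Z=b(Z')$, and the coefficients of $Z'$ are among those of $Z$.
\end{proof}

\begin{lemma}\label{lem:pair}
If two blocks $i\neq j$ have the same height and $[3]_i\equiv[3]_j$, then $Z$ descends along an
algebra of type {\rm(A)}.
\end{lemma}

\begin{proof}
Since $Z([3]_i[3]_j)\neq0$ and $\theta_3^2\ne1$, the two blocks have opposite braidings. The odd labels
span the ring $\mathbb Z[\,[3]\,]$, so $y_i\equiv y_j$ for every $y$ in this ring.

Let $\kappa$ be even. Then $J_i\equiv J_j$. As $\chi_\lambda([3])=1+2\cos(2\pi\lambda/\kappa)$, we have
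$\lambda_j\in\{\lambda_i,J\lambda_i\}$ on the support of $Z$. Any label can be written as
$[a]=[\varepsilon]\,y$, where $\varepsilon\in\{1,2\}$ has the parity of $a$ and
$y\in\mathbb Z[\,[3]\,]$. For a simple object $x$ of the other factors, put
$Z'_{\varepsilon\eta,x}=Z([\varepsilon]_i[J^\eta\varepsilon]_j\,x)$. Then
\[
 Z([a]_i[J^\eta a]_j\,x)=Z\big(([a]y)_i\,[J^\eta\varepsilon]_j\,x\big)
 =Z'_{\varepsilon\eta,x}+\delta_{a,Ja}\,Z'_{\varepsilon\,\eta+1,x}\,.
\]
Indeed, only the terms $[\varepsilon]$ and $[J\varepsilon]$ of $[a]y$ contribute. Their coefficients
equal those of $[a]$ in $[\varepsilon]y=[a]$ and in $[J\varepsilon]y=[Ja]$.
By \eqref{eq:z}, the displayed formula says that $Z=b(Z')$.

For odd $\kappa$ the same argument applies, with $\varepsilon=1$ and with $J$ omitted.
\end{proof}


\section{Coupled factors}\label{sec:two}

In view of Lemma \ref{lem:ext} we adopt the following

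\begin{conv}
In this section no block is extended.
\end{conv}

A block of height $\kappa=2m$ with $m$ odd has the \emph{fixed} colour $m$. Here $m\ge5$,
$d_m=1/\sin(\pi/2m)$, and the twist $\theta_m$ has order exactly $m$. Every colour $a$ of such a block
satisfies $\theta_a^m=1$. All non-trivial colours of blocks that are not fixed will be called \emph{free}.
By our convention, a label of free colour has norm $1$, and $\|[m]_i\|^2=1+Z(J_i)$.

Put $\nu_a=2$ for a fixed colour and $\nu_a=1$ otherwise, and let $\varphi=(1+\sqrt5)/2$. For all non-trivial
colours,
\begin{equation}\label{eq:gold}
 d_a/\nu_a\ge\varphi,\quad\text{with equality only for }(\kappa,a)=(5,3)\text{ or }(10,5).
\end{equation}

\begin{lemma}\label{lem:free}
If two free colours are coupled, then $Z$ descends along an algebra of type {\rm(A)} or {\rm(E$_7$)}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i) we have $[a]_i\equiv[b]_j\,g$ with $g\in G$. Hence $d_a=d_b$ and
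$[a]_i^2\equiv[b]_j^2$. Since $[a]^2$ contains $[3]$, there is an odd label $c$ with
$Z([3]_i[c]_j)\ne0$. Its colour is non-trivial.

\smallskip\noindent
(1) Suppose that $c$ is free, so that $[3]_i\equiv[c]_j$. Put $q=\min(c,\kappa_j-c)$. Then
$q\le\|[c]_j^2\|^2=\|[3]_i^2\|^2$. The right-hand side is $2$ for $\kappa_i=5$, is $3$ or $4$ for
$\kappa_i=10$, and is $3$ otherwise.

If $q=4$, then $\kappa_i=10$ and $\kappa_j\ge9$. This is impossible, because then
$d_c>2.8$ while $d_3=\varphi^2<2.7$.
If $q=2$, then $\|[c]_j^2\|^2=2$. So $\kappa_i=5$, and $(\kappa_j,c)=(5,3)$ by \eqref{eq:gold}.
If $q=3$, equality of dimensions gives $\kappa_i=\kappa_j$. Then $c=3$, or the height is even and $c=J3$.
In the latter case $1\le Z([3]_i^3)=Z(J_j[3]_j^3)=Z(J_j)$, so $J_j\equiv1$.
Thus $[3]_i\equiv[3]_j$ in all cases, and Lemma \ref{lem:pair} applies.

\smallskip\noindent
(2) Suppose that $c=m$ is fixed. Then $\kappa_i\ne5$, since otherwise $d_b=\varphi$ and $\kappa_j=5$.
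Invariance under $t$ gives
\[
 \frac2{\kappa_i}\ \equiv\ \pm\,\frac{m^2-1}{8m}\pmod 1 .
\]
So either $\kappa_i=m$ and $m$ divides $16\pm1$, or $\kappa_i=2m$ and $m$ divides $8\pm1$. This leaves
$(\kappa_i,\kappa_j)=(15,30)$, $(17,34)$, $(14,14)$ and $(18,18)$. One Galois conjugate of $d_3d_m$ is
\[
 -\big(1+2\cos(38\pi/\kappa_i)\big)\big/\sin(19\pi/\kappa_j).
\]
It is negative in the first three cases. Hence $\kappa_i=\kappa_j=18$ and $Z([3]_i[9]_j)\ne0$.
As $\theta_3=\theta_9$ has order $9$, the braidings are opposite.

We can repeat the argument with $i$ and $j$ exchanged. Either we are done by (1), or also
$Z([9]_i[3]_j)\neq0$. Since $d_3\ne d_9$, neither $[9]_i$ nor $[9]_j$ can have norm $1$. So
$J_i\equiv J_j\equiv1$, and only odd labels of these blocks occur in $Z$. The colours $a$ and $b$
agree, because their dimensions do. The values of $|\chi_\lambda([a])|$ are, to two decimals,
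\[
\begin{array}{c|ccccc}
 &\lambda=1&3&5&7&9\\ \hline
 a=3&2.88&2&0.65&0.53&1\\
 a=5&4.41&1&1.23&0.18&1\\
 a=7&5.41&1&0.23&0.82&1
\end{array}
\]
On the support of $Z$ the colours of $\lambda_i$ and $\lambda_j$ are therefore equal, or are $3$ and $9$.
Thus $t$ acts trivially on the span of the slices in $\B_{18}\boxtimes\ov\B_{18}$. By the relation
$(St)^3=S^2$, so does $S$.

The commutant of $S$ and $t$ at height $18$ is spanned by the invariants $A_{17}$, $D_{10}$ and $E_7$
\cite{CIZ}, and $A_{17}$ is the only one containing even labels. So
$Z=D_{10}\otimes Z'+E_7\otimes Z''$, with $Z'_x=Z([3]_i[3]_jx)$ and $Z''_x=Z([3]_i[9]_jx)$.
Both vectors are non-negative and fixed by $S$. Now $Z'_0+Z''_0=1$ and $Z''_0\ge1$. Hence
$\sum_xS_{0x}Z'_x=Z'_0=0$, and $Z=E_7\otimes Z''$.
\end{proof}

To treat the remaining couplings we average over $G$. Let $G_0=\{g\in G\mid g\equiv1\}$, and put
\[
 Y(x)=\sum_{g\in G/G_0}Z(xg),\qquad n_{ab}=Y([a]_i[b]_j)\in\mathbb Z_{\ge0}.
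\]
By \eqref{eq:prob}, $Y$ is the expectation for the measure $p$ conditioned on all blocks having odd
labels. For odd $a$ and $\lambda$, the number $\chi_\lambda([a])$ depends only on the two colours.
Moreover $Y([a]_i[a']_i)=\nu_a\delta_{aa'}$ for colours $a,a'$. Thus the functions
$\lambda\mapsto\chi_\lambda([a])/\sqrt{\nu_a}$ form an orthonormal basis of the functions on the colours of the
block $i$, with respect to the marginal measure.

It follows that $\sum_{a,b}n_{ab}\,\chi_\lambda([a])\chi_\mu([b])/\nu_a\nu_b$ is the density of the joint
distribution of the colours in the blocks $i$ and $j$, relative to the product of the marginals. In
particular it is non-negative. Taking $\lambda=1$ we obtain, for every odd label $\mu$,
\begin{equation}\label{eq:dens}
 1+\sum_{b}\frac{c_b}{\nu_b}\,\chi_\mu([b])\ \ge\ 0,\qquad c_b:=\sum_an_{ab}\,\frac{d_a}{\nu_a},
\end{equation}
where $a$ and $b$ run over the non-trivial colours.

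\begin{lemma}\label{lem:fixed}
Suppose that the blocks $i$ and $j$ are coupled, but no two free colours of them are. Then, after
exchanging $i$ and $j$ if necessary, $\kappa_j=10$ and there is exactly one coupled pair of colours
$(a,5)$. It has $n_{a5}=1$, and $(\kappa_i,a)$ is $(5,3)$ or $(10,5)$.
\end{lemma}

\begin{proof}
We consider only couplings between $i$ and $j$. Suppose first that in one block, say $j$, the only
coupled colour is the fixed colour $m$. We have $\chi_3([m])=-1/\sin(3\pi/2m)$. So \eqref{eq:dens}
gives $c_m\le2\sin(3\pi/2m)\le\varphi$, and the last inequality is strict unless $m=5$.
The assertion follows from \eqref{eq:gold}.

Otherwise each block has a free colour that is coupled to the fixed colour of the other. Write
$\kappa_i=2m_i$ and $\kappa_j=2m_j$. The twists of coupled colours have product $\pm1$. So $m_i$
and $m_j$ divide each other, and both equal some $m$.

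Let $b$ be a coupled free colour of $j$. By the parity rule, the algebraic integer
$2d_b/d_m=2\sin(\pi b/2m)$ is totally positive. Its conjugates lie in $(0,2)$. After
subtracting $1$ it has norm of absolute value less than $1$, so it equals $1$. Hence $b=m/3$ and $m\ge9$.
Now $\chi_7([m])<0$, $\chi_7([m/3])\le-\frac12$ and $c_{m/3}\ge d_m/2$. So \eqref{eq:dens} gives
$d_m\le4$. This contradicts $d_m\ge1/\sin(\pi/18)>5$.
\end{proof}

\begin{lemma}\label{lem:fib}
In the situation of Lemma \ref{lem:fixed}, $Z$ descends along an algebra of type {\rm(F)}.
\end{lemma}

\begin{proof}
Let $q=1$ if $\kappa_i=5$, and $q=2$ if $\kappa_i=10$. Since $n_{a5}=1$, there is exactly one class
$g\in G/G_0$ with $Z([a]_i[5]_j\,g)\ne0$, and this value is $1$. The current $J$ fixes the label $5$.
So $J_j\in G_0$, and also $J_i\in G_0$ if $q=2$. In particular, all slices in the two blocks lie in
$V^+\otimes V^+$.

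If $g\notin G_0$, the vacuum slice would consist of $2^q$ invertible objects only. As
$d_ad_5=2^q\varphi^2$, this contradicts Lemma \ref{lem:basic}(iii). So $Z([a]_i[5]_j)=1$.
Invariance under $t$ shows that the braidings are as in (F), up to reversing both.

By \eqref{eq:sym} we can identify $V^+\otimes V^+$ with the polynomials that are homogeneous of degree $q$ in
$u_0,u_\tau$ and of degree $2$ in $v_0,v_\tau$. The matrices $S$ and $t$ act by substitution, through
$V(\F)$ on the $u$'s and through $V(\ov\F)$ on the $v$'s. They fix $\omega=u_0v_0+u_\tau v_\tau$, and the
branching map of (F) is multiplication by $\omega$. The vacuum slice is
\[
 B=u_0^q\,v_0^2+u_0^{q-1}u_\tau\,v_0v_\tau=u_0^{q-1}v_0\,\omega .
\]
Hence $SB$ is divisible by $\omega$ and has no term $u_\tau^qv_0^2$. By Lemma \ref{lem:basic}(ii),
no slice has such a term.

In other words, all slices vanish at the point $((0:1),(1:0))$ of the curve $\omega=0$ in
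$\mathbb P^1\times\mathbb P^1$. Their span is stable under $S$ and $t$, so they vanish on the whole orbit of this
point. Applying $S$ gives a point with non-zero coordinates, and its $t$-orbit has five elements.
A form of bidegree $(q,2)$ that is not divisible by $\omega$ has at most $q+2\le4$ zeros on the curve.
Hence $Z=\omega Z'$.

Finally, the coefficients of $Z'$ occur among those of $Z$. For $q=1$ they are found at the monomials
$u_0v_0^2$ and $u_\tau v_\tau^2$. For $q=2$ they are found at $u_0^2v_0^2$, $u_0^2v_0v_\tau$,
$u_0u_\tau v_0^2$ and $u_\tau^2v_\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If some block is extended, apply Lemma \ref{lem:ext}. Otherwise two blocks are coupled, by
Propositions \ref{prop:ward} and \ref{prop:inf}. Then Lemma \ref{lem:free} or Lemma \ref{lem:fib} applies.
\end{proof}


\section{Physical and permutation modular invariants}\label{sec:app}

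We now take
\begin{equation}\label{eq:M}
 \M=\SU_{k_1}\boxtimes\dots\boxtimes\SU_{k_r}\boxtimes
 \ov\SU_{l_1}\boxtimes\dots\boxtimes\ov\SU_{l_s}\boxtimes\mathcal P
\end{equation}
with $\mathcal P$ pointed. Factors of level $1$ are counted as part of $\mathcal P$.

\begin{corollary}\label{cor:phys}
If no level lies in $\{2,4,6,10\}$, then every modular vector of $\M$ is physical. The modular
vectors are exactly those obtained by branching a Lagrangian subgroup of a pointed category
along a sequence of algebras of types {\rm(A)}, {\rm(E$_7$)}, {\rm(E$_8$)} and {\rm(F)}.
\end{corollary}

\begin{proof}
No block of height $12$ is present or is ever created, so (E$_6$) does not occur. Hence $\R$ stays
pointed throughout the descent of Theorem \ref{thm:main}. Now apply Lemma \ref{lem:pointed}.
\end{proof}

\begin{corollary}\label{cor:perm}
Suppose that no level lies in $\{2,4,6,8,10,16,28\}$. Then the modular vectors of $\M$ are in bijection with
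the pairs $(\pi,L)$, where $\pi\colon\{1,\dots,r\}\to\{1,\dots,s\}$ is a bijection with $l_{\pi i}=k_i$, and $L$ is a
Lagrangian subgroup for $\D_{k_1}\boxtimes\dots\boxtimes\D_{k_r}\boxtimes\mathcal P$. The vector
belonging to $(\pi,L)$ is
\[
 Z=\sum_{(x_1,\dots,x_r,y)\in L}z_{x_1}\otimes\dots\otimes z_{x_r}\otimes e_y\,,
\]
where $z_{x_i}$ is the vector \eqref{eq:z} in the factors $\SU_{k_i}\boxtimes\ov\SU_{l_{\pi i}}$.
\end{corollary}

\begin{proof}
Only algebras of type (A) can occur, so every modular vector has this form by
Theorem \ref{thm:main} and Lemma \ref{lem:pointed}. Conversely, each such vector is the class of a Lagrangian
algebra. The bijection $\pi$ is recovered from the pairs of factors with $[3]_i\equiv[3]_j$. Then $L$ is
recovered because the branching map is injective.
\end{proof}

When the left and right theories agree, these are the permutation invariants of \cite{BFRS} composed with the
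simple current invariants of \cite{GS,KS}. So the enumeration of the regular series in
\cite[(2.8)]{Ga2} counts all modular invariants. For $N$ factors of one level $k\ge3$ outside the
seven listed values, there are exactly
\[
 N!\prod_{i=0}^{N-1}(2^i+1)\quad(k\text{ even}),\qquad\qquad
 N!\prod_{i=0}^{N-2}(2^i+1)\quad(k\text{ odd}).
\]

\begin{rem}
None of the seven levels can be admitted in Corollary \ref{cor:perm}. For $10$, $16$ and $28$ there are the
$E$-type invariants. For $4$, $6$ and $8$ there are exceptional invariants with two equal factors \cite{Ga2}.
For level $2$ there is the conformal embedding of two factors in $\su(4)$ at level $1$.

The algebras of type (F) have a simple picture. A factor of level $3$, or an extended factor of level $28$,
is a vertex with one Fibonacci leg. A factor of level $8$, extended by $J$, is a vertex with two. Joining legs of
opposite twist gives paths and cycles of any length. The sporadic invariants of \cite{Ga2} at the levels
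$(3,8)$, $(3,28)$, $(8,28)$ and $(8,8)$ are the smallest examples.
\end{rem}

The result passes to coset theories whose field identification has no fixed points.

\begin{corollary}\label{cor:coset}
Let $\M$ be as in Corollary \ref{cor:phys}. Let $H$ be a group of invertible objects of trivial twist that
acts freely on the simple objects of $\M$, and let $A=\bigoplus_{h\in H}h$ be the corresponding \'etale algebra.
Then every modular vector of $\M_A^0$ is physical.
\end{corollary}

\begin{proof}
The branching map sends the simple local modules to distinct orbit sums, so it is injective. If $Z'$ is a modular
vector, then $b(Z')$ is the class of a Lagrangian algebra by Corollary \ref{cor:phys}. This algebra contains every
$h\in H$ exactly once. These summands form an \'etale subalgebra, which is isomorphic to $A$ because an
\'etale algebra structure on $\bigoplus_hh$ is unique. So we obtain a Lagrangian algebra in $\M_A^0$, and its class is
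$Z'$ by injectivity.
\end{proof}

By the coset construction (see \cite{FFRS}), the unitary Virasoro minimal models arise in this way from
$\SU_k\boxtimes\SU_1\boxtimes\ov\SU_{k+1}$. The parafermions and the even parts of the $N=2$ minimal models
arise from $\SU_k$ and a pointed category. Hence every modular invariant of any tensor product of these
theories and lattice theories is physical, provided that none of the underlying $\su(2)$ levels is $2$, $4$, $6$ or
$10$. This includes the Gepner models at all such levels.

\begin{rem}
Two questions remain open here. First, we have not classified the modular vectors of the residual
categories in Theorem \ref{thm:main}. Their parity groups are finite, so Proposition \ref{prop:ward} gives no
information about them. Second, our results concern the existence of a full conformal field theory with a given
partition function. They do not address its uniqueness, which was also left open in \cite{BFRS}.
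\end{rem}


\end{document}
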